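\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\trt}{t_{\rm rt}}
\newcommand{\ts}{t_{\rm s}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bw}{\boldsymbol{\omega}}

\begin{document}

\title{Parallel-Tempering Monte-Carlo Simulation of a Lattice Homopolymer: Rigorous Bounds on the Round-Trip Time and the Optimal Number of Replicas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study parallel tempering of a self-attracting chain of $N$ segments on the face centered cubic lattice, in any fixed range of temperatures. Simulations of short chains suggested that the optimal number of replicas, $M$, and the time per step in temperature space are both proportional to $N$. We prove that with single-segment and slithering-snake moves a round trip takes at least $cN^3/\nu$ Monte Carlo steps, where $\nu$ is the number of snake attempts per step. This holds for every $M$, every temperature set, and both reversible and non-reversible exchange schemes. We also prove that the specific heat is at least of order $N$ throughout the range. When a global move with relaxation time $\tau=O(N^2/\nu)$ is added, we obtain matching upper and lower bounds. The optimal $M$ is then of order $\sqrt{N(1+\tau/S)}$, where $S$ is the exchange interval.
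\end{abstract}

\maketitle

\section{Introduction}

A Monte Carlo (MC) simulation of a polymer is useful only if the chain explores its configurations in an affordable number of MC steps (MCS, one attempted move per segment). At low temperatures the Metropolis algorithm often fails to do so, and a common remedy is parallel tempering (PT) \cite{HN}. In this method $M$ replicas are kept at inverse temperatures $\beta_1<\dots<\beta_M$. About once in $S$ MCS, configurations at adjacent temperatures are exchanged with probability
\begin{equation}
\alpha_i=\min\bigl[1,\exp\bigl(-(\beta_{i+1}-\beta_i)(m_{i+1}-m_i)\bigr)\bigr],
\label{swap}
\end{equation}
where $-m_i$ is the energy at $\beta_i$. The choice of $M$ and of the temperatures is usually judged by the round-trip time, $\trt$, in which a replica travels from one end of the range to the other and back.

The feedback-optimized algorithm \cite{KTHT} adjusts the temperatures so as to shorten $\trt$. Lewandowski, Knycha{\l}a and Banaszak \cite{LKB} applied it to a homopolymer on the face centered cubic (FCC) lattice. They chose $M$ by minimizing the step time
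\begin{equation}
\ts=\frac{\trt}{2(M-1)} .
\end{equation}
For chain lengths $N=25$, $50$ and $75$ they found $M=12$, $20$ and $30$, with $\ts\approx50N$. They proposed $M\sim N$ in place of the expected $M\sim\sqrt N$, noted that three lengths cannot settle the matter, and left open the role of $S$ and of the temperature range.

In this work we treat the same model and the same criterion analytically, in any fixed temperature range. For the moves of Ref.~\cite{LKB}, with $\nu$ slithering-snake attempts per MCS, we prove that $\trt\ge cN^3/\nu$, whatever the temperatures and the exchange scheme (Theorem~\ref{slow}). For samplers that also have a global move with relaxation time $\tau$, we determine the order of the optimal $M$, which is $\sqrt{N(1+\tau/S)}$ (Theorem~\ref{opt}). The proofs use a small knot of segments, in the informal sense, that local moves cannot alter and that records the temperature. We show that long chains contain many copies of it, in the globule as well as in the coil. This also gives a lower bound on the specific heat (Theorem~\ref{heat}).

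The law $M\sim\sqrt N$ has been derived from an assumed extensive specific heat \cite{HN,Kofke}, for product measures \cite{ARR}, and from a master equation for the temperature index \cite{NH}. Syed \textit{et al.} \cite{Syed} computed round-trip times exactly, for reversible exchanges and for the non-reversible even--odd scheme, assuming that the energy decorrelates completely between exchanges. With $M\sim\sqrt N$ well-placed temperatures their formulas give $\trt=O(SN)$. Rigorous work without that assumption mostly concerns the spectral gap, with mixtures and mean-field models as the main examples \cite{WSH,Rudzis}. It has long been argued that exchanges cannot make up for slow dynamics at fixed temperature \cite{ZL}.

Frozen patterns come from Madras and Sokal \cite{MS}, who combined them with Kesten's pattern theorem \cite{Kesten} to study the nonergodicity of local moves. Switching between two versions of a pattern is also Kesten's idea, and our counting in Lemma~\ref{pattern} follows Madras \cite{Madras}. We know of no earlier proof, for this polymer, of the above bound on $\trt$ or of a scaling law for the optimal $M$.

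\section{Model}

The FCC lattice consists of the points of $\mathbb Z^3$ with even coordinate sum. Neighbors differ by a permutation of $(\pm1,\pm1,0)$. A configuration $\omega$ is a self-avoiding chain with segments labeled $1,\dots,N$. The number of neighboring pairs of segments that are not bonded is $m(\omega)\le6N$, and
\begin{equation}
\pi_\beta(\omega)=e^{\beta m(\omega)}/Z_N(\beta),\qquad \psi(\beta)=\ln Z_N(\beta).
\end{equation}
Here $\beta$ is proportional to the inverse of the reduced temperature $T^*$. Counting segment--solvent pairs instead would only shift and rescale the energy.

Let $\mathbb L$ be the FCC lattice magnified 24 times. We identify chains that differ by a translation in $\mathbb L$. This makes the state space finite and affects neither energies nor round trips.

We fix $0\le\beta_-<\beta_+<\infty$, put $\Delta=\beta_+-\beta_-$, and require $\beta_1=\beta_-$ and $\beta_M=\beta_+$. Positive constants $c,C,\dots$ depend only on this range unless stated otherwise. All statements hold for sufficiently large $N$, uniformly in $\beta\in[\beta_-,\beta_+]$.

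The elementary moves are those of Ref.~\cite{LKB}:
\begin{enumerate}
\item[(i)] an inner segment moves to an empty site adjacent to both of its chain neighbors;
\item[(ii)] an end segment moves to an empty site adjacent to its chain neighbor;
\item[(iii)] a segment is removed from one end and attached to the other (slithering snake).
\end{enumerate}
Time is continuous and measured in MCS, so that moves are attempted at Poisson times. The rates $q_\beta$ are translation invariant and satisfy detailed balance. The total rate of moves (iii) is at most $\nu$, where $\nu\ge1$. Otherwise the rates are arbitrary. The Dirichlet form is
\begin{equation}
\cE_\beta(f)=\tfrac12\sum_{\omega,\omega'}\pi_\beta(\omega)q_\beta(\omega,\omega')\,[f(\omega')-f(\omega)]^2 .
\end{equation}

The equilibrium distribution of $\bw=(\omega_1,\dots,\omega_M)$ is $\Pi=\prod_i\pi_{\beta_i}$. An \emph{exchange step} is any random permutation of the configurations, with a law depending on $\bw$, that preserves $\Pi$. An \emph{exchange scheme} is a schedule of such steps, chosen independently of the configurations, with on average at most $M/S$ steps per MCS. We take $S\ge1$. Three examples use Eq.~(\ref{swap}):
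\begin{itemize}
\item \emph{random-order sweeps}, as in Ref.~\cite{LKB}: every $S$ MCS each adjacent pair is tried once, in uniformly random order;
\item \emph{Poisson exchanges}: each adjacent pair is tried at rate $1/S$;
\item the non-reversible scheme that alternates between even and odd pairs \cite{Syed}.
\end{itemize}
We start from $\Pi$ and mark a uniformly chosen replica. Then $1/\trt$ is defined as the mean number of its passages from $\beta_1$ to $\beta_M$ per MCS in a long run (the upper limit, if there is no limit). This definition does not require ergodicity.

\section{Results and discussion}

\subsection{A frozen pattern}

We first view the lattice as a stack of triangular layers. A site is $(y,z)$, with $z\in\mathbb Z$, $y\in\mathbb Z+\mathbb Z\zeta$ and $\zeta=e^{i\pi/3}$. Its neighbors are
\begin{equation}
(y+\zeta^k,z),\quad (y-d,z+1),\quad (y+d,z-1),\qquad k=0,\dots,5,\quad d\in\{0,1,\zeta\}.
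\end{equation}
Let $r(y)$ be the graph distance from $0$ within a layer, and let $P$ be the prism $r\le5$, $|z|\le6$. Sites with $r\le4$ and $|z|\le5$ are called \emph{buried}. All their neighbors lie in $P$.

We cover $P$ by 37 straight \emph{lines}, one for each $y$ with $r(y)\le3$, and by 26 hexagonal \emph{hoops}. Each layer has an inner hoop, $r=4$, and an outer hoop, $r=5$. The ends of the lines, at $z=\pm6$, are called \emph{exits}.

Next we connect the hoops. To \emph{splice} bonds $ab$ and $a'b'$ is to replace them by $aa'$ and $bb'$. The inner hoop of layer $z$ contains six disjoint bonds $e_k(z)$, $k=0,\dots,5$, from $(4\zeta^k,z)$ to $(4\zeta^k+\zeta^{k+2},z)$. We splice
\begin{itemize}
\item $e_1(z)$ with its translate by $(\zeta,0)$, for $|z|\le5$;
\item $e_k(z)$ with $e_k(z+1)$, for $-6\le z\le5$, where $k=2$ for even $z$ and $k=4$ for odd $z$;
\item $e_3(5)$ with its translate by $(-1,1)$, and $e_0(-5)$ with its translate by $(1,-1)$;
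\item $e_5(0)$ with the line bond from $(3\zeta^5,0)$ to $(3\zeta^5,1)$.
\end{itemize}
The last splice is possible because $4\zeta^5+\zeta=3\zeta^5+1$. The first three items link the 26 hoops along a tree, so they produce one cycle. The last item inserts this cycle into a line.

Finally we choose a \emph{type} $s\in\{0,1\}$ and replace the lines $y=0,1,2$ by three paths. Each arrow below is either a single bond or a run along a line:
\begin{align}
&(0,6)\to(0,4)\to(1,3)\to(1,6),\nonumber\\
&(1,-6)\to(1,-4)\to(2,-4)\to(2,-6),\label{turns}\\
&(0,-6)\to(0,2)\to(1,2-s)\to(1,-2-s)\to(2,-3)\to(2,6).\nonumber
\end{align}
Two sites of $P$ are left empty. These \emph{vacancies} are $(0,3)$ and $(1,-3)$ for $s=0$, and $(0,3)$ and $(1,2)$ for $s=1$. Their neighbors lie in $P$ and are not exits.

The result is a set of 37 disjoint paths ending at the exits, which we call a \emph{barrel}. A chain has a barrel at $g\in\mathbb L$ if it contains all these bonds, translated by $g$, and leaves the two vacancies empty. Every site of $P$ is within graph distance 11 of the origin, so different barrels are disjoint.

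\begin{lemma}\label{frozen}
(a) Moves (i) neither create nor destroy a barrel of either type. A move (ii) or (iii) can do so only if the moved segment belongs to that barrel.

(b) Changing the type of a barrel from 0 to 1 increases $m$ by exactly one. It preserves $N$, all other barrels, and the label of every exit.
\end{lemma}

\pf (a) We check that no segment of a barrel can make a move (i). If its two bonds are collinear, its chain neighbors have no other common neighbor. If it is a corner $(j\zeta^k,z)$ of a hoop with both hoop bonds intact, the only other common neighbor is $((j-1)\zeta^k,z)$, which is occupied. Every remaining segment is bonded to a buried site that is not adjacent to a vacancy, and so has no empty neighbor. There are three cases.
\begin{itemize}
\item An exit is bonded to a buried site with $|z|=5$, while the vacancies have $|z|\le3$.
\item A segment involved in a splice is bonded to an inner hoop with $|z|\le5$. If it lies on such a hoop, this is its surviving hoop bond. Otherwise it is the new bond. The vacancies have $r\le1$.
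\item The eight turning segments in Eq.~(\ref{turns}) are bonded to $(0,5)$, $(1,4)$, $(1,-5)$, $(2,-5)$, $(0,1)$, $(1,1-s)$, $(1,-1-s)$ and $(2,-2)$. These sites are buried. Each differs from each vacancy by at least two layers or by $\pm(1,1)$, which is not a bond.
\end{itemize}
A segment from outside the barrel cannot enter a vacancy by any move, because every occupied neighbor of the vacancy already has two bonds. This proves the statement about destruction. Creation is destruction by the reverse move.

(b) Only the third path in Eq.~(\ref{turns}) changes, and it keeps its ends and its length. Compared with a full prism, the two vacancies remove 24 neighboring pairs if $s=0$. If $s=1$ they are adjacent and remove 23. The number of bonds is unchanged.
\eop

\subsection{The long chain properties}

We now show that barrels are common at every temperature. The difficulty is to insert one into a densely packed globule without cutting the chain.

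Let $B_n$ be the ball of radius $n$ in the graph distance, which in Cartesian coordinates is $\max(\|x\|_\infty,\|x\|_1/2)$. The shell $\partial B_n=B_n\setminus B_{n-1}$ is the surface of a cuboctahedron. We divide it into 50 \emph{pieces}: 12 corners, 24 open edges, 8 open triangles and 6 open squares. Each piece can be traversed by a single path, row by row. The shell is 2-connected, because its closed faces are 2-connected and adjacent faces share at least two sites.

\begin{lemma}\label{step}
Let $n\ge7$, and let $T\subset\partial B_n$ be a set in which each site is adjacent to at most one other. Then the sites of $T$ can be moved along bonds to distinct sites of $\partial B_{n-1}$, each piece going into the corresponding piece.
\end{lemma}

\pf We treat each piece separately. Below, $e,e',e''$ are mutually adjacent bond vectors. A corner $ne$ goes to $(n-1)e$.

An open edge is the row of sites $ae+(n-a)e'$, $1\le a\le n-1$. No three consecutive sites are in $T$, so some position $a_0$ is a gap. We \emph{compress} the row by sending $a$ to $a$ if $a<a_0$, and to $a-1$ if $a>a_0$. Both are steps to the open edge of $\partial B_{n-1}$.

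An open triangle consists of the sites $ae+a'e'+a''e''$ with positive integer coefficients of sum $n$. The possible targets of a site are obtained by lowering a coefficient that exceeds one. Sites with a common target are adjacent, so conflicts occur only within adjacent pairs of $T$. Only the three sites of the form $(n-2,1,1)$ have a single target, and no two of them are adjacent. Hence each pair can be given distinct targets.

An open square is, up to symmetry, the grid of sites $(n,i-j,i+j-n)$ with $1\le i,j\le n-1$. The site $(i,j)$ is adjacent to the sites $(i',j')$ of the next square with $i-i',\,j-j'\in\{0,1\}$. It is therefore enough to compress first all rows and then all columns. In rows 1--3 we choose the gap in columns 1--3, and in rows 4--6 we choose it in columns 4--6. In other rows the choice is free. After the rows are compressed, a new column $j'\ge3$ has its entries 1--3 from the old column $j'+1$. A new column $j'\le2$ has its entries 4--6 from the old column $j'$. Thus every new column has a gap and can be compressed.
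\eop

\begin{lemma}\label{surgery}
Suppose that a chain visits $B_{99}$ and that its ends lie outside $B_{100}$. By changing only bonds contained in $B_{100}$, one can obtain a chain with the same ends, possibly of another length, that has a barrel at the origin.
\end{lemma}

\pf Given disjoint paths, we call their ends \emph{terminals}, and the two ends of one path \emph{twins}. A \emph{join} connects two terminals that are not twins, directly or through unused sites. It creates no cycle. If at least three terminals lie in a 2-connected set whose other sites are unused, a join within this set exists. Indeed, we may delete the twin of one terminal and take a shortest path from that terminal to another.

We first embed a barrel in a single path $\Gamma$. We extend its 37 upper exits to the layer $z=7$, make one join in the hexagon $r\le3$, extend the other terminals to $z=8$, and so on. At $z=24$ one terminal remains. We do the same below. This gives one path inside $B_{29}$, and we prolong its ends in the $\pm z$ directions until they first reach $\partial B_{40}$.

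Now we close the given chain by a fictitious bond between its ends, delete all bonds contained in $B_{100}$, and discard isolated sites. What remains is a set of disjoint paths with terminals on $\partial B_{100}$, and $B_{99}$ is unused. We work inwards. On each shell down to $\partial B_{41}$ we join adjacent terminals as long as possible. Each terminal is then adjacent at most to its twin, and we extend all terminals to the next shell by Lemma~\ref{step}. On some shells we make additional joins first.

On each of the nine shells $n=99,\dots,91$, we list the terminals of each piece along a path traversing it, and split them into consecutive triples. We handle the triples one at a time. The middle terminal has only one twin, so it can be joined along the path to one of the other two. This replaces the number $k$ of terminals in the piece by $k-2\lfloor k/3\rfloor\le2+(k-2)/3$. Initially $k\le99^2<3^9$, so in the end each piece has at most two terminals, and there are at most 100 in all. On each of the shells $n=90,\dots,42$ we make one join, if more than two terminals are left.

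Exactly two terminals therefore reach $\partial B_{40}$. By Menger's theorem, two disjoint paths in this shell, possibly of zero length, connect them to the two ends of $\Gamma$. We obtain a single cycle, and remove the fictitious bond.
\eop

Let $A(\omega)$ be the number of barrels in $\omega$.

\begin{lemma}\label{pattern}
There is a constant $\delta>0$ such that $\pi_\beta(A<\delta N)\le e^{-cN}$.
\end{lemma}

\pf We first show that $Z_{N\pm1}\le CZ_N$ for $N\ge3$. Deleting the last segment gives $Z_{N+1}\le CZ_N$. For the other inequality, let $v$ be the lexicographically largest site of a chain, in Cartesian coordinates. If $v$ is an end, we append $v+(1,1,0)$. Otherwise $v$ has a chain neighbor $u$ with $u-v\ne(-1,-1,0)$. Then $u-v$ is $(0,-1,\pm1)$, $(-1,1,0)$ or $(-1,0,\pm1)$. Between $u$ and $v$ we insert, respectively, $v+(1,-1,0)$, $v+(0,1,1)$ or $v+(0,1,\pm1)$. The new site is always the new maximum, so the map is injective. It changes $m$ by a bounded amount, and hence $Z_{N-1}\le CZ_N$.

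We represent each chain with its first segment in a fixed cell of $\mathbb L$, and put $V=|B_{201}|$. Every site is within distance 36 of $\mathbb L$. Hence, for a constant $\eta>0$, each chain has $n=\lceil\eta N\rceil$ points of $\mathbb L$, at mutual distances above 201, around which Lemma~\ref{surgery} applies.

Let $k=\lfloor\delta N\rfloor$ with $\delta<\min(\eta,1/2V)$, and let $Z'$ be the total weight of chains with $A\le k$. For such a chain $\omega$ we choose a set $I$ of $k$ of its $n$ points and apply Lemma~\ref{surgery} at each of them. The resulting chain $\omega'$ has length within $kV$ of $N$, and its weight is at least $C^{-k}$ times that of $\omega$. It has at most $(V+1)k$ barrels, among them those at $I$.

Given $\omega'$, there are thus at most $2^{(V+1)k}$ choices of $I$, and at most $2^{6Vk}$ choices of the original bonds in the $k$ balls. These determine $\omega$. Summing over $\omega$ and $I$, we get
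\begin{equation}
\binom nk Z'\le C^k\,2^{(7V+1)k}\sum_{|j|\le kV}Z_{N+j}\le C_1^kZ_N ,
\end{equation}
with $C_1$ independent of $\delta$. Therefore $Z'/Z_N\le(C_1k/n)^k$, which is at most $2^{-k}$ if $\delta\le\eta/2C_1$.
\eop

We say that two chains are in the same \emph{class} if they differ only in the types of their barrels. By Lemma~\ref{frozen}(b), the types within a class are independent under $\pi_\beta$, and each equals 1 with probability
\begin{equation}
p_\beta=e^\beta/(1+e^\beta).
\end{equation}
The variance of $m$ within a class is $Ap_\beta(1-p_\beta)$. The total variance is at least the mean of this quantity, so Lemma~\ref{pattern} gives the following.

\begin{theorem}\label{heat}
There is a constant $c_0>0$ such that $\psi''(\beta)=\Var_\beta(m)\ge c_0N$ for all $\beta\in[\beta_-,\beta_+]$.
\end{theorem}

Thus at any nonzero $\beta$ the specific heat per segment, $\beta^2\psi''/N$, stays bounded away from zero as $N$ grows. No information about the location or the order of the transitions is needed.

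\subsection{Round-trip time}

The fraction of barrels of type 1 measures the temperature, and only the motion of the chain ends can change it. It becomes much slower still if barrels near the ends are given little weight.

\begin{lemma}\label{thermo}
There is a function $\phi$ of the chain, with values in $[0,1]$, such that
\begin{equation}
\pi_{\beta_-}(\phi\ne0)+\pi_{\beta_+}(\phi\ne1)\le e^{-cN},\qquad
\Var_\beta(\phi)\le\frac CN,\qquad
\cE_\beta(\phi)\le\frac{C\nu}{N^3}.
\end{equation}
\end{lemma}

\pf For a barrel at $g$, let $s_g$ be its type, and let $l_g$ and $h_g$ be the lowest and the highest label among its segments. These are labels of exits, so they are constant on a class. We put
\begin{equation}
d_g=\min(l_g-1,\,N-h_g),\qquad W=\sum_gd_g,\qquad X=\frac1W\sum_gd_gs_g ,
\end{equation}
with $X=0$ if $W=0$. We call a class good if $A\ge\delta N$. At most two barrels share a value of $d_g$, so in a good class $W\ge A(A-2)/4\ge\kappa N^2$, where $\kappa=\delta^2/8$. There $X$ has mean $p_\beta$, and $\sum_g(d_g/W)^2\le N/W\le1/\kappa N$. Hoeffding's inequality and Lemma~\ref{pattern} give, for $\varepsilon>0$,
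\begin{equation}
\pi_\beta(|X-p_\beta|>\varepsilon)\le2e^{-2\kappa N\varepsilon^2}+e^{-cN},\qquad
\langle(X-p_\beta)^2\rangle_\beta\le C/N .
\label{conc}
\end{equation}

A barrel that contains an end of the chain has $d_g=0$. By Lemma~\ref{frozen}(a), moves (i) and (ii) therefore leave $X$ unchanged. Consider a snake move that removes segment 1; the other direction is symmetric. Any new barrel has weight zero, and the weights of the old ones become
\begin{equation}
d_g'=\max\bigl[0,\min(l_g-2,\,N-h_g+1)\bigr].
\end{equation}
This formula includes a destroyed barrel. The $d'_g$ are constant on a class, do not depend on where the segment is attached, and satisfy $|d_g'-d_g|\le1$. Let $W'=\sum_gd'_g$, so that $|W'-W|\le N$. In a good class the change of $X$, whenever the move is possible, equals
\begin{equation}
Y=\sum_g\Bigl(\frac{d_g'}{W'}-\frac{d_g}{W}\Bigr)(s_g-p_\beta).
\end{equation}
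We could subtract $p_\beta$ because both sets of weights sum to one. Each coefficient is at most $1/W'+N^2/WW'\le C/N^2$ in absolute value. There are at most $N$ terms, and they are independent and centered, so the mean of $Y^2$ over the class is at most $C/N^3$. In the other classes $X$ changes by at most one. Hence $\cE_\beta(X)\le\nu(C/N^3+e^{-cN})$.

Finally, let $\varepsilon=(p_{\beta_+}-p_{\beta_-})/3$. We take $\phi=0$ for $X\le p_{\beta_-}+\varepsilon$, $\phi=1$ for $X\ge p_{\beta_+}-\varepsilon$, and $\phi$ linear in $X$ in between. As a function of $X$ it has slope at most $1/\varepsilon$, and the three bounds follow.
\eop

To pass from $\phi$ to round trips we use the forward--backward martingale method of Lyons and Zheng \cite{LZ}. It applies to non-reversible schemes because an exchange does not alter the configuration carried by a replica.

\begin{lemma}\label{cross}
For any reversible dynamics at fixed temperature, any exchange scheme and any function $\phi$,
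\begin{equation}
\frac1{\trt}\le\frac{16}{M}\sum_{i=1}^M\cE_{\beta_i}(\phi)+\frac{\pi_{\beta_-}(\phi\ne0)+\pi_{\beta_+}(\phi\ne1)}{S}.
\end{equation}
\end{lemma}

\pf We condition on the schedule in a time interval $[0,T]$. Let $k$ be the temperature index of the marked replica. Every permutation maps the indices bijectively, so $(\bw,k)$ has distribution $\Pi(\bw)/M$ at all times, before and after each step. Between steps the generator $L$ is self-adjoint with respect to this distribution.

Let $F=\phi(\omega_k)$, and let $F_t$ be its value at time $t$. Since exchange steps leave $F$ unchanged,
\begin{equation}
U_t=F_t-F_0-\int_0^t(LF)_u\,du
\end{equation}
is a martingale. It has $\langle U_T^2\rangle=2T\bar{\cE}$, where $\bar{\cE}=M^{-1}\sum_i\cE_{\beta_i}(\phi)$. The time-reversed process is Markov, has the same generator between steps, and its steps also leave $F$ unchanged. It defines in the same way a martingale $\hat U$ with the same variance. The integrals cancel in the difference, so for $s<t$ that are not times of elementary moves,
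\begin{equation}
2(F_t-F_s)=(U_t-U_s)-(\hat U_{T-s}-\hat U_{T-t}).
\end{equation}
If $F$ goes from 0 to 1 in an interval, one of the two martingales thus changes by at least one.

Consider the successive stopping times at which $U$ has moved by at least $1/2$ from its value at the previous one. By orthogonality of increments, their mean number is at most $4\langle U_T^2\rangle$. Every interval in which $U$ changes by at least one contains such a time, and the same holds for $\hat U$. The mean number of disjoint intervals in which $F$ goes from 0 to 1 is therefore at most $16T\bar{\cE}$.

A passage lasts from the last departure from $k=1$ to the arrival at $k=M$. It is such an interval unless $F\ne0$ at the departure or $F\ne1$ at the arrival. For a given step these exceptions have probabilities at most $\pi_{\beta_-}(\phi\ne0)/M$ and $\pi_{\beta_+}(\phi\ne1)/M$. We sum over the steps, divide by $T$, and let $T\to\infty$.
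\eop

We also need the Dirichlet principle \cite{AF}. In a stationary finite reversible Markov chain, the mean rate of passages from one set to a disjoint set is the minimum of the Dirichlet form over functions equal to 0 on the first set and 1 on the second. For a reducible chain this is applied to each component.

\begin{theorem}\label{slow}
With moves (i)--(iii), for every $M$, every temperature set and every exchange scheme,
\begin{equation}
\trt\ge c\,N^3/\nu .
\label{cubic}
\end{equation}
For random-order sweeps, moreover,
\begin{equation}
\ts\ge c\Bigl(SM+\frac{N^3}{\nu M}\Bigr)\ge2c\,N^{3/2}\sqrt{S/\nu}.
\label{stepbound}
\end{equation}
\end{theorem}

\pf Equation~(\ref{cubic}) follows from Lemmas~\ref{thermo} and \ref{cross}, since $S,\nu\ge1$.

For sweeps, we observe $(\bw,k)$ midway between them. This chain is reversible, because an order of the pairs and its reverse are equally likely. It records all passages, since a replica that reaches an end of the range stays there until the sweep is over. In one sweep the replica moves in one direction only, and it moves $j$ places only if $j$ given pairs are tried in a given order. Its mean squared displacement is thus at most $\sum_{j\ge1}2(2j-1)/j!<8$. The Dirichlet principle with the function $(k-1)/(M-1)$ gives $\trt\ge S(M-1)^2/4$. Together with Eq.~(\ref{cubic}) this proves Eq.~(\ref{stepbound}).
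\eop

The theorem covers any temperature set produced by feedback optimization. Equation~(\ref{cubic}) also survives a restriction to an ergodic component. If all replicas are confined to a set that is closed under the moves and has probability at least $\lambda$ at each temperature, the terms in Lemma~\ref{cross} grow at most by a factor $1/\lambda$. The bound then holds with $c\lambda$ in place of $c$.

The exponent has a simple interpretation. The snake needs about $N^2$ moves to renew the chain \cite{Sokal}. One renewal shifts the recorded temperature by about $N^{-1/2}$, in a random direction, so about $N$ renewals are needed to cross the range.

\subsection{Optimal number of replicas}

To locate the optimum we also need an upper bound on $\trt$. For this purpose we supplement the moves (i)--(iii), any of which may be absent, with a reversible \emph{global move}. We assume that its Dirichlet form satisfies
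\begin{equation}
\frac{\Var_\beta(f)}{\tau}\le\cE^{\rm gl}_\beta(f)\le\frac{K\Var_\beta(f)}{\tau}\quad\text{for all }f,\qquad 0<\tau\le\frac{KN^2}{\nu},
\label{global}
\end{equation}
with a fixed $K\ge1$, on which constants may now depend. An example is drawing a new equilibrium chain at rate $1/\tau$. Complete decorrelation between exchanges corresponds to $\tau\to0$.

\begin{theorem}\label{opt}
Assume Eq.~(\ref{global}) and Poisson exchanges, and let $M_*=\sqrt{N(1+\tau/S)}$. For every $M$ and every temperature set,
\begin{equation}
\ts\ge cS\bigl(M+M_*^2/M\bigr).
\label{lower}
\end{equation}
For every $M\ge1+\sqrt{96\Delta N}$ there is a temperature set with
\begin{equation}
\ts\le2S(M-1)+\frac{384\,\Delta\,\tau N}{M-1}.
\label{upper}
\end{equation}
Consequently the optimal step time is of order $SM_*$, and any choice that comes within a fixed factor of it has $M$ of order $M_*$. The optimal round-trip time is of order $N(S+\tau)$, and this order is reached already with $M$ of order $\sqrt N$.
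\end{theorem}

\pf Brackets denote averages over $\Pi$. Let $\sigma_i$ exchange $\omega_i$ and $\omega_{i+1}$, let $\rho_i=\Pi(\sigma_i\bw)/\Pi(\bw)$, and let $a_i=\langle\alpha_i\rangle$ be the mean acceptance. The process $(\bw,k)$ is reversible. For a function $f_k(\bw)$, its Dirichlet form is $D(f)/M$, where
\begin{equation}
D(f)=\sum_{i,k}\cE_i(f_k)+\frac1S\sum_{i=1}^{M-1}J_i+D_0,\qquad
J_i=\bigl\langle\alpha_i\,(f_{i+1}\circ\sigma_i-f_i)^2\bigr\rangle .
\end{equation}
Here $\cE_i$ is the form of all moves of $\omega_i$, averaged over the other chains. The term $D_0\ge0$ comes from exchanges of unmarked replicas and vanishes when each $f_k$ is constant. Let $G$ be the minimum of $D$ subject to $f_1=0$ and $f_M=1$. By the Dirichlet principle $\trt=M/G$, so $1/2G\le\ts\le1/G$.

\emph{Lower bound.} Minimizing over constant $f_k$ gives $1/G\ge S\sum_i1/a_i$, the expression familiar from Ref.~\cite{NH}. By Theorem~\ref{heat},
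\begin{equation}
a_i\le\langle\sqrt{\rho_i}\,\rangle
=\exp\Bigl[2\psi\Bigl(\frac{\beta_i+\beta_{i+1}}2\Bigr)-\psi(\beta_i)-\psi(\beta_{i+1})\Bigr]
\le e^{-c_0N(\beta_{i+1}-\beta_i)^2/4}.
\end{equation}
Using $e^x\ge1+x$ and $\sum_i(\beta_{i+1}-\beta_i)^2\ge\Delta^2/(M-1)$, we get $\ts\ge cS(M+N/M)$. Next, Lemma~\ref{thermo} and Eq.~(\ref{global}) show that the total Dirichlet form of $\phi$ is at most $C/N\tau$. Since $\tau\le KN^2$, Lemma~\ref{cross} gives $\trt\ge cN\tau$, and so $\ts\ge cN\tau/M$. The two bounds together yield Eq.~(\ref{lower}).

\emph{Upper bound.} Let $\chi_i=\alpha_i/a_i$ and $v_i=\Var(\chi_i)$. The measure $\Pi\alpha_i$ is invariant under $\sigma_i$, so
\begin{equation}
\langle f_{i+1}\rangle-\langle f_i\rangle
=\bigl\langle\chi_i(f_{i+1}\circ\sigma_i-f_i)\bigr\rangle+\Cov(\chi_i,f_i)-\Cov(\chi_i,f_{i+1}).
\label{tele}
\end{equation}
The first term is at most $\sqrt{J_i/a_i}$. The function $\chi_i$ depends only on $\omega_i$ and $\omega_{i+1}$. Conditioning on the other chains and applying the left inequality of Eq.~(\ref{global}) to these two independent chains, we obtain
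\begin{equation}
\Cov(\chi_i,f_k)^2\le v_i\,\tau\,\bigl[\cE_i(f_k)+\cE_{i+1}(f_k)\bigr].
\end{equation}
We sum Eq.~(\ref{tele}) over $i$. The left side adds up to one, and each $\cE_j(f_k)$ is used at most twice on the right. The Cauchy--Schwarz inequality gives $1\le D(f)\sum_i(S/a_i+4\tau v_i)$, and therefore
\begin{equation}
\frac1G\le\sum_{i=1}^{M-1}\Bigl(\frac S{a_i}+4\tau v_i\Bigr).
\label{series}
\end{equation}

It remains to choose the temperatures. As in Ref.~\cite{SVV}, we rely only on the convexity of $\psi$. We space the $\beta_i$ equally in the increasing variable $\beta/\Delta+\psi'(\beta)/6N$, whose total range is at most 2. Two nonnegative numbers with sum at most $2/(M-1)$ have product at most $1/(M-1)^2$. Hence
\begin{equation}
\gamma_i:=(\beta_{i+1}-\beta_i)\bigl[\psi'(\beta_{i+1})-\psi'(\beta_i)\bigr]\le\frac{6\Delta N}{(M-1)^2}\le\frac1{16}.
\end{equation}
Since $\langle\rho_i\rangle=1$ and $\langle\ln\rho_i\rangle=-\gamma_i$, Jensen's inequality gives $\langle(1-\sqrt{\rho_i})^2\rangle\le2-2e^{-\gamma_i/2}\le\gamma_i$. Also $1-\alpha_i\le2|1-\sqrt{\rho_i}|$, so
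\begin{equation}
\langle(1-\alpha_i)^2\rangle\le4\gamma_i .
\label{reject}
\end{equation}
Thus $a_i\ge1/2$ and $v_i\le16\gamma_i$, and Eq.~(\ref{series}) becomes Eq.~(\ref{upper}).

Taking $M-1=\lceil\sqrt{96\Delta}\,M_*\rceil$ in Eq.~(\ref{upper}) gives $\ts\le CSM_*$. By Eq.~(\ref{lower}) this is possible only for $M$ of order $M_*$. Equation~(\ref{lower}) also gives $\trt\ge cN(S+\tau)$, and $M-1=\lceil\sqrt{96\Delta N}\rceil$ attains this order.
\eop

We can now compare the two proposed laws. Under the assumptions of Theorem~\ref{opt}, $M\sim\sqrt N$ minimizes the step time only if $\tau=O(S)$. The law $M\sim N$ corresponds to $\tau\sim SN$, and then $\ts\sim SN$ as well. If the global move has the renewal time of the snake, $\tau=N^2/\nu$, and $S\le\tau$, then
\begin{equation}
M_{\rm opt}\sim\frac{N^{3/2}}{\sqrt{\nu S}},\qquad
\ts\sim N^{3/2}\sqrt{S/\nu},\qquad
\trt\sim\frac{N^3}{\nu}.
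\end{equation}
These are exactly the orders in Theorem~\ref{slow}.

For the original moves and fixed $S$, the consequences depend on $\nu$, which is not given in Ref.~\cite{LKB}. If $\nu$ is of order $N$, Eq.~(\ref{stepbound}) shows that a step time linear in $N$ is the best possible, and that it requires $M\sim N$. If $\nu=o(N)$, for example when the snake is tried only after an end segment is drawn, the observed law $\ts\approx50N$ cannot persist for any choice of $M$.

Finally, at $M\sim M_*$, Eq.~(\ref{reject}) bounds the rejection probability by $C(1+\tau/S)^{-1/2}$. Slow relaxation therefore pushes the optimal acceptance towards one. This agrees qualitatively with the acceptances of $64\%$, $70\%$ and $74\%$ in Ref.~\cite{LKB}, which lie well above the usual $23\%$ \cite{ARR}.

\section{Conclusions}

We prove that PT of the FCC homopolymer with single-segment and slithering-snake moves needs at least $cN^3/\nu$ MCS per round trip. Optimizing the temperatures, adding replicas or using non-reversible exchanges does not remove this bound. With a global move of relaxation time $\tau=O(N^2/\nu)$ and Poisson exchanges, the optimal number of replicas is of order $\sqrt{N(1+\tau/S)}$. This formula contains both $M\sim\sqrt N$ and $M\sim N$. A change of the temperature range affects only the constants.

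However, for the moves (i)--(iii) alone we have only lower bounds on the times. The true round-trip time may be longer, and the optimal $M$ for this move set is not determined. The global move is an idealization. Also, a barrel has 1181 segments and the constants in our lower bounds are extremely small, so the results describe long chains and do not conflict with data for $N\le75$.

The proof of Theorem~\ref{slow} depends on the barrels being frozen. It does not apply to moves that can rearrange them, such as pivot or bond-reconnecting moves. For long chains, such a change of the move set is the natural way to seek a faster algorithm.

\end{document}
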